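\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\Lambda_Q}
\newcommand{\mph}{\mu_{\Phi}}
\newcommand{\lym}{\Lambda_{YM}}
\newcommand{\ov}{\overline}
\newcommand{\nd}{{\ov N}_c}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\W}{{\cal W}}
\newcommand{\pole}{\mu^{\rm pole}}
\newcommand{\head}[1]{\bigskip\addcontentsline{toc}{section}{\hspace*{2cm}#1}%
\begin{center}{\bf\Large #1}\end{center}}

\begin{document}

\begin{center}{\bf\large Mass spectra in ${\cal N}=1$ SQCD with additional colorless fields.\\
Exact sum rule and unitarity bounds at strong coupling}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

We study ${\cal N}=1$ $SU(N_c)$ SQCD with $N_F>3N_c$ flavors and $N_F^2$ colorless fields $\Phi$, together with its Seiberg dual. In arXiv:1609.00205 their spectra at strong coupling were calculated within a dynamical scenario and found to differ parametrically. We derive an exact sum rule for the spectral density of flavor currents, assuming neither a scenario nor duality. Its right-hand side is found in every vacuum and is the same in the two theories. Positivity turns it into a lower bound on the masses of light flavored multiplets at strong coupling.

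The spectra of the scenario violate this bound by a power of the quark mass. This happens in the QCD vacua at $N_F/N_c>(3+\sqrt{15})/2$, and in some br1 vacua for every $N_c\geq 2$, $N_F>3N_c$. It also happens in the S vacua at $1<N_F/N_c<(6+\sqrt{15})/7$. In the vacua where the dual theory is weakly coupled we obtain the light masses with their exact leading coefficients.

\tableofcontents

\section{Introduction}

We consider the two theories studied by Chernyak in \cite{chII} and keep his notation. The direct theory has $SU(N_c)$ colors, $N_F$ flavors of quarks and $N_F^2$ colorless fields $\Phi$ (fions):
\be
\W=\W_\Phi+\Tr{\ov Q}(m_Q-\Phi)Q\,,\qquad
\W_\Phi=\frac{\mph}{2}\Bigl[\Tr\Phi^2-\frac{1}{\nd}(\Tr\Phi)^2\Bigr],\qquad \nd=N_F-N_c\,.
\label{dir}
\ee
Its Seiberg dual \cite{S2} has $SU(\nd)$ colors and $N_F^2$ further elementary fields $M$ (mions):
\be
{\ov\W}=\W_\Phi+\Tr(m_Q-\Phi)M-\frac{1}{\la}\Tr{\ov q}Mq\,.
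\label{dual}
\ee
The Kahler terms are canonical, that of the mions being $Z_M\Tr M^\dagger M/\la^2$. Here $\la$ is the scale of the gauge coupling, and $m_Q\ll\la\ll\mph$. We write
\be
x=N_F/N_c\,,\qquad \ell=\log(\la/m_Q)\,,\qquad \lym^3=S\,,
\ee
where $S$ is the gluino condensate. Absolute values are implied in estimates. The symbol $O(1)$ denotes terms that stay bounded as $m_Q/\la\to0$ and $\mph/\la\to\infty$ at fixed $N_c,N_F$. Except in section 7 we take $x>3$. The vacua are described in the Appendix.

At $x>3$ the dual theory is UV free and strongly coupled below $\la$. The direct theory is IR free and strongly coupled above $\la$. In \cite{chII} the strongly coupled regimes are treated within the scenario of \cite{ch3}. In this scenario quarks are either heavy and confined or higgsed. Above their masses the Kahler terms run as $z(\mu)=(\mu/\la)^\gamma$, with
\be
\gamma_q=x-2,\quad\gamma_M=-2\gamma_q\quad(\text{dual},\ \mu\ll\la);\qquad
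\gamma_\Phi=-2\gamma_Q=\frac{2(N_F-2N_c)}{\nd}\quad(\text{direct},\ \mu\gg\la).
\label{gam}
\ee
The main conclusion of \cite{chII} is that the two mass spectra are parametrically different. The same conclusion was reached for $x<3/2$ in \cite{chI}. The later review \cite{rev}, which covers $x<3$, maintains it and reports that no contradiction with proven results has been found.

Our purpose is to find what can be established about these spectra without any scenario. We use three standard inputs:
\begin{itemize}
\item[(i)] Unitarity, in the form of the K\"all\'en--Lehmann representation \cite{KL}.
\item[(ii)] Holomorphy and anomalous symmetries \cite{S1,SV}. This includes the usual rule that a gapped supersymmetric vacuum meets no phase boundary when a Kahler normalization is varied \cite{IS}. The bound in the QCD vacua does not need this last rule.
\item[(iii)] Asymptotic freedom. At fixed Euclidean momentum $p_0\gg\la$ the current correlator is given by the operator expansion, and it stays bounded as $m_Q\to0$.
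\end{itemize}
The results are the following.

a) The logarithmic moment of the flavor current spectral density is known exactly in every vacuum, see \eqref{sum} and \eqref{fdual}. The direct and dual theories give the same function.

b) This bounds the masses at strong coupling. In the QCD vacua of the dual theory, an adjoint multiplet which is pointlike up to a scale $\mu_*$ has a mass of at least ${\rm const}\cdot\mu_*(m_Q/\la)^{N_c/N_F}$.

c) The spectra obtained within the scenario violate the bound. {\it For every $N_c\geq2$ and $N_F>3N_c$ there are vacua of the dual theory whose spectrum in \cite{chII} is incompatible with unitarity.}

d) In the L, Lt and special vacua we replace the parametric estimates of the light masses by exact leading coefficients. The special vacua contain one more light singlet than was found in \cite{chII}.

The ingredients are known. The holomorphic dependence of low energy gauge couplings on masses goes back to \cite{SV,KapL}; see also \cite{AM}. Flavor current correlators were expressed through anomalous dimensions in \cite{AFGJ,GFM,SS}, and their positivity at fixed points was tested in \cite{AEFJ}. The closest work is \cite{GFM}, where the spectral densities of the massless direct and dual theories were shown to agree in the conformal window. Chernyak compared such correlators in SQCD without $\Phi$ at $x<3/2$, see section 1 of \cite{rev}. What we add is the exact sum rule in the massive vacua of \eqref{dir},\eqref{dual} and its use as a bound on masses. It needs neither a fixed point nor the values of anomalous dimensions.

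Section 2 derives the sum rule and the bound. Sections 3 and 4 treat the vacua with unbroken flavor symmetry, and sections 5 and 6 those with broken symmetry. Section 7 extends the argument to $x<3/2$.

\section{The sum rule}

\subsection{Flavor currents}

In a general vacuum $\langle M\rangle$ has $n_1$ eigenvalues $M_1$ and $n_2$ eigenvalues $M_2$. If both are present, we give the two groups of flavors slightly different masses, $m_{Q,1}-m_{Q,2}=\delta$. This lifts the Nambu--Goldstone multiplets and leaves a mass gap. The parameter $\delta$ will cancel in the final bounds.

Couple an unbroken factor $H=SU(n_a)$, $n_a\geq2$, to a background vector superfield. Write the part of the Euclidean effective action quadratic in the background field strength as $(32\pi^2)^{-1}\int P(p^2)|F^A_{\mu\nu}(p)|^2$. Thus $P$ would be $8\pi^2/g_H^2(p)$ if $H$ were weakly gauged. The current is gauge invariant, so by (i)
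\be
P(0)-P(p^2)=\int_0^\infty\frac{ds}{2s}\,R(s)\,\frac{p^2}{s+p^2}\,,\qquad R(s)\geq0\,.
\label{disp}
\ee
Free chiral multiplets of mass $m$ and total Dynkin index $T$ give
\be
R(s)=T\sqrt{1-4m^2/s}\;\theta(s-4m^2)\,,
\label{free}
\ee
with $T=1$ for a fundamental plus an antifundamental, and $T=n_a$ for an adjoint.

Now promote $m_Q$ and $\mph$ to chiral superfields. Because of the gap, the effective action at small momenta is local. For constant parameters, D-terms quadratic in the background field strength contain extra derivatives. The only contribution to $P(0)$ is therefore the F-term $\int d^2\theta\,f\,W^\alpha W_\alpha$. Hence $P(0)={\rm Re}\,f$, where $f$ is holomorphic in the parameters and independent of the Kahler normalizations \cite{SV,KapL}.

In a UV free theory $P(p^2)$ becomes independent of the masses and of the vacuum as $p\to\infty$. Take two vacua, or two sets of masses, with the same $H$. Subtracting \eqref{disp} for them and letting $p\to\infty$ gives
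\be
\int_0^\infty\frac{ds}{2s}\,\bigl[R(s)-R'(s)\bigr]={\rm Re}\,(f-f')\,.
\label{sum}
\ee
It remains to calculate $f$.

\subsection{Dual theory}

First we make the UV behavior precise (for the conformal window see \cite{GFM}). Let $a_g={\ov g}^{\,2}/8\pi^2$ and $a_y=|y|^2/8\pi^2$, where $y$ is the canonically normalized Yukawa coupling. At one loop, with $t=\log(\mu/\la)$,
\be
\frac{d\log a_g}{dt}=-(3\nd-N_F)a_g,\quad
\frac{d\log a_y}{dt}=(\nd+2N_F)a_y-2\Bigl(\nd-\frac1\nd\Bigr)a_g,\quad
\frac{d\log Z_M}{dt}=-\nd a_y .
\label{rg}
\ee
The generic UV free trajectories, which we consider, have $a_y/a_g<(N_c-2/\nd)/(\nd+2N_F)$. On them $a_y\propto t^{-1-c}$ with $c=(N_c-2/\nd)/(3\nd-N_F)>0$. So $Z_M$ tends to a finite constant $Z$.

Since $f$ does not depend on Kahler normalizations, by (ii) we may calculate it with the kinetic terms of $M$ and $\Phi$ arbitrarily large. These fields are then arbitrarily light and weakly coupled, and the calculation has two steps.

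{\it The gauge sector.} At fixed $M$ this is SQCD with quark masses $M_b/\la$. Consider the R-symmetry with $R(q)=R({\ov q})=1$, $R(M)=0$. It acts on the gauge scale but has no anomaly with $H$. So the contribution of this sector to $f$ does not depend on the gauge scale. The anomalies of the axial rotations of the two groups of flavors then give $M_b\,\partial f/\partial M_b=-\nd\,\delta_{ab}$. The contribution is thus $-\nd\log M_a$, for any size of $M_a$. This sector also generates the superpotential $-\nd S(M)$ in \eqref{weff}.

{\it The colorless fields.} By \eqref{second}, the flavor non-singlet components of $(\Phi,M)$ in the block $(ab)$ have the mass matrix
\be
\begin{pmatrix}\mph&-1\\-1&S/(M_aM_b)\end{pmatrix},\qquad
\det=\mph h_{ab}\,,\qquad h_{ab}\equiv\frac{S}{M_aM_b}-\frac1\mph\,.
\ee
The block $(aa)$ has index $n_a$ under $SU(n_a)$. The blocks $(ab)$ and $(ba)$ together have index $n_b$. At one loop each contributes minus its index times $\log\det$. The kinetic factors cancel against the rescaling anomaly \cite{SV,AM}. Higher loops vanish when the kinetic terms go to infinity. Therefore, exactly,
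\be
\boxed{\,f_a=-\nd\log M_a-\sum_b n_b\log(\mph h_{ab})+{\rm const}\,}
\label{fdual}
\ee
where the constant is independent of $m_Q$, $\mph$ and the vacuum.

In the dual vacua where we test the scenario, it places all quarks in the heavy quark phase. Its reason is a rank condition that does not involve the Kahler normalizations. So the scenario itself supplies no phase boundary along the path used here.

\subsection{Direct theory}

The same two steps apply. The quark masses are $m_a^{\rm tot}=m_{Q,a}-\Phi_a=S/M_a$, with $M=\langle{\ov Q}Q\rangle$. The gauge sector contributes $-N_c\log m_a^{\rm tot}$ to $f_a$. It also generates the superpotential $N_c(\la^{3N_c-N_F}\det m^{\rm tot})^{1/N_c}$. The non-singlet fions in the block $(ab)$ then have the mass parameter
\be
\mph-\frac{S}{m_a^{\rm tot}m_b^{\rm tot}}=\mph h_{ab}\,\frac{M_aM_b}{S}\,.
\ee
Subtracting \eqref{fdual}, we find up to a constant
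\be
f_a^{\rm dir}-f_a^{\rm dual}=-N_c\log\frac{S}{M_a}+\nd\log M_a-\sum_b n_b\log\frac{M_aM_b}{S}
=\log\frac{S^{\nd}}{\det M}\,.
\label{equal}
\ee
By \eqref{weff} the last expression depends on $\la$ only. Thus {\bf the two theories have the same $f_a$, up to a constant, in every vacuum and at all $m_Q$ and $\mph$}. At $x>3$ the direct theory is understood here as an effective theory below $\la$.

\subsection{The bound on masses}

Let the dual theory be strongly coupled, $M_a\ll\la^2$. Fix $p_0/\la\gg1$ and take $\mph\gg p_0$. The heavy fions contribute $-N_F\log\mph$ to $P(p_0^2)$. By (iii) the rest of $P(p_0^2)$ is a constant plus $O(1)$. So \eqref{disp} and \eqref{fdual} give
\be
I\equiv\int_0^\infty\frac{ds}{2s}\,\frac{R(s)\,p_0^2}{s+p_0^2}
=-\nd\log\frac{|M_a|}{\la^2}-\sum_b n_b\log|\la h_{ab}|+O(1)\,.
\label{I}
\ee

Suppose the spectrum contains chiral multiplets with masses $m_k$ and indices $T_k$. We call such a multiplet {\it pointlike up to} $\mu_k\lesssim\la$ if, at $s<\mu_k^2$, its pairs contribute \eqref{free} to $R$ up to corrections whose integral with $ds/s$ is $O(1)$. This is so if its higher dimensional vertices are suppressed by a scale $F\gtrsim\mu_k$ and its dimensionless couplings vanish as a power of $m_Q/\la$.

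These pairs contribute at least $T_k\log(\mu_k/m_k)-O(1)$ to $I$. All other states contribute non-negatively, whatever their dynamics. Hence
\be
\boxed{\ \sum_k T_k\log\frac{\mu_k}{m_k}\ \leq\ I+O(1)\ }
\label{bound}
\ee

\head{Unbroken flavor symmetry $U(N_F)$}

\section{QCD vacua}

In these $N_c$ vacua
\be
M\simeq\la^2\Bigl(\frac{m_Q}{\la}\Bigr)^{x-1},\qquad
\lym\simeq\la\Bigl(\frac{m_Q}{\la}\Bigr)^{x/3},\qquad
\xi\equiv\frac{M}{m_Q\mph}\ll1\,.
\ee
Equation \eqref{vac} gives $S/M=m_Q[1+(x-1)\xi]$, and so $h=(m_Q/M)[1+(x-2)\xi]$. Also $M^{N_c}\propto(S/M)^{\nd}$. For $H=SU(N_F)$, \eqref{fdual} becomes
\be
f=-N_c\log m_Q-N_F\log\mph+\nd\log[1+(x-1)\xi]-N_F\log[1+(x-2)\xi]+{\rm const}\,.
\ee
Therefore
\be
I=N_c\,\ell+O(1)\,.
\label{Iqcd}
\ee

This value also follows from symmetry alone, without varying any Kahler term. Integrate out $\Phi$ and let $\mph\to\infty$. The R-symmetry free of the color anomaly has $R(q)=N_c/N_F$, $R(M)=2\nd/N_F$ and $R(m_Q)=2N_c/N_F$. Its anomaly with $H$ requires
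\be
R(m_Q)\,m_Q\frac{\partial f}{\partial m_Q}=2\nd\,[R(q)-1]+2N_F\,[R(M)-1]=-\frac{2N_c^2}{N_F}\,.
\ee
So $f=-N_c\log m_Q+{\rm const}$ in any gapped phase. A small $1/\mph$ is a regular perturbation of such a phase and adds only $O(\xi)$.

\subsection{Direct theory}

This theory is weakly coupled below $\la$. Above the quark threshold $R\simeq N_c(1+\gamma_Q)$, where $\gamma_Q=d\log z_Q/d\log\mu$ is now the small perturbative anomalous dimension \cite{GFM,SS}. The threshold is set by $m_Q^{\rm pole}=m_Q/z_Q(m_Q^{\rm pole})$. The integral of $R$ up to $\la$ is
\be
N_c\log(\la/m_Q^{\rm pole})-N_c\log z_Q(m_Q^{\rm pole})=N_c\,\ell\,.
\ee
The quarks thus saturate \eqref{Iqcd}.

\subsection{Dual theory}

Consider an adjoint multiplet of mass $m_A$ which is pointlike up to $\mu_*$. It has $T=N_F$, so \eqref{bound} and \eqref{Iqcd} give
\be
m_A\ \geq\ {\rm const}\cdot\mu_*\Bigl(\frac{m_Q}{\la}\Bigr)^{N_c/N_F}.
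\label{mA}
\ee
This holds whatever the dynamics at strong coupling.

Compare it with section 2.2 of \cite{chII}. There the dual quarks decouple at $\pole_q\sim m_Q$, and the mion Kahler factor freezes at $z_M\sim(\la/m_Q)^{2(x-2)}$. Below $\lym$ only the mions remain, with the superpotential \eqref{weff}.

In terms of the canonical field $\widehat M$ one has $\delta M/\langle M\rangle=\widehat M/F$, where $F=z_M^{1/2}\langle M\rangle/\la\sim m_Q$. The $n$-point superpotential vertices are of order $S/F^n$. In particular,
\be
\pole(M)\sim\frac{S}{F^2}\sim\la\Bigl(\frac{m_Q}{\la}\Bigr)^{x-2},\qquad
\frac{S}{F^3}\sim\Bigl(\frac{m_Q}{\la}\Bigr)^{x-3}\to0\,.
\ee
Corrections to the Kahler term are also suppressed by $F\gg\lym$. So in that Lagrangian the mions are pointlike at least up to $\mu_*=\lym$. Since $\log(\lym/\pole(M))=\frac23(x-3)\ell$, the bound requires $2x(x-3)\leq3$. Therefore {\bf the spectrum of \cite{chII} violates unitarity at}
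\be
\frac{N_F}{N_c}>\frac{3+\sqrt{15}}{2}\approx3.44\,.
\label{thr}
\ee
Nothing about scales above $\lym$ was taken from the scenario.

The scenario also states that $z_M$ stays frozen all the way up to $\pole_q$. If the mions are accordingly taken to be pointlike up to $\mu_*=m_Q$, the condition becomes $x(x-3)\leq1$. The excluded range then widens to $x>(3+\sqrt{13})/2\approx3.30$.

It is instructive to see why the anomaly tests do not detect this. The following remark is not part of the proof. Insert \eqref{gam} into the formula $R=\sum T(1+\gamma)$ of \cite{AFGJ,GFM}. At $m_Q\ll\sqrt s\ll\la$ it gives
\be
R=\nd(x-1)+N_F(5-2x)=N_c(1+3x-x^2)\,.
\ee
Multiply this by $\ell$ and add the contribution $N_F(x-3)\ell$ of the mions below $m_Q$. The result is exactly $N_c\ell$. So the scenario does reproduce the holomorphic answer, but at $x>(3+\sqrt{13})/2$ it does so by means of a negative spectral density. Anomaly matching does not test this sign.

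\section{L vacua}

Here $M\sim\la^2(\mph/\la)^{\nd/(N_F-2N_c)}\gg\la^2$. The direct theory is strongly coupled and the dual one is weakly coupled.

\subsection{Direct theory}

For this case the two-point function of $\Phi$ is enough. Its scalar component $\phi$ is gauge invariant, so at Euclidean distance $r$
\be
4\pi^2r^2\langle\phi(r)\phi^\dagger(0)\rangle=\int d\sigma(s)\,\sqrt s\,r\,K_1(\sqrt s\,r)\,,\qquad d\sigma\geq0\,.
\label{klphi}
\ee
The function $yK_1(y)$ decreases, so the left side cannot grow with $r$. This is the familiar bound $\Delta\geq1$ \cite{Mack}, and in this form it does not need conformal symmetry.

In \cite{chII} the fions are effectively massless above a scale $\mu_o^{\rm str}\ll\mph$. Their Kahler factor there is $z_\Phi=(\mu/\la)^{\gamma_\Phi}$, with $\gamma_\Phi>1$ from \eqref{gam}. The left side of \eqref{klphi} is then proportional to $1/z_\Phi(1/r)\propto r^{\gamma_\Phi}$, which grows.

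The masses in the L vacua are derived in \cite{chII} by following this evolution up to $m_Q^{\rm pole}\gg\mph$. In the QCD vacua of the same theory the quarks are light, so the whole interval $\mu_o^{\rm str}\ll1/r\ll\mph$ would show this growth. Hence no unitary theory has this regime. The same regime underlies the direct theory results of \cite{chII} in the Lt and special vacua.

\subsection{Dual theory}

The dual quarks decouple at weak coupling, at $\pole_q\gg\mph$. Integrate out these quarks, the fions and the gluons. What remains is the superpotential \eqref{weff} with $K=Z_M\Tr M^\dagger M/\la^2$, where $Z_M=Z_M(\pole_q)\to Z$.

The relative corrections to $K$ are $O(a_y)$ from quark loops, $O(\la^2/\mph^2)$ from the fions, and $O\bigl((\lym/\pole_q)^2\bigr)$ from the gluino condensation. All vanish as $\mph/\la\to\infty$. In this limit the mion masses are $\la^2/Z_M$ times the singular values of the matrix \eqref{second}. We express them in the unit
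\be
m_0=(N_F-2N_c)\,\frac{\la^2}{Z_M\,\mph}\,.
\ee

In the L vacua $m_Q$ is negligible in \eqref{vac}, so $S/M^2=(x-1)/\mph$ and $h=(x-2)/\mph$. The bracket in \eqref{sing} vanishes, so the singlet is degenerate with the adjoint. All $N_F^2$ mions have the mass
\be
\pole(M)=m_0/N_c\,.
\ee

\head{Broken flavor symmetry $U(N_F)\to U(n_1)\times U(n_2)$}

\section{Lt and special vacua}

The direct theory is covered by section 4.1. In the dual theory we set $\delta=0$ and use \eqref{Hbr}. The $2n_1n_2$ off-diagonal mions are the massless Nambu--Goldstone multiplets.

\subsection{Lt vacua, dual theory}

Here $n_1\neq N_c$. Both condensates are of the same order as in the L vacua, so the corrections are as in section 4.2. From \eqref{br}, $M_2/M_1\to\nu_1/\nu_2$, where $\nu_1=N_c-n_1$ and $\nu_2=n_2-N_c$. The singlet mass matrix becomes
\be
\mph{\cal H}=\kappa\begin{pmatrix}-\nu_1&\sqrt{n_1n_2}\\ \sqrt{n_1n_2}&\nu_2\end{pmatrix},\qquad
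\kappa=\frac{N_F-2N_c}{N_c\nd}\,.
\ee
Its trace is $\kappa(\nd-N_c)$ and its determinant is $-\kappa^2N_c\nd$. So its eigenvalues are $\kappa\nd$ and $-\kappa N_c$, for all $n_1$. The massive mions are as follows.

1) The adjoint of $SU(n_1)$ has the mass $m_0/(n_2-N_c)$.

2) The adjoint of $SU(n_2)$ has the mass $m_0/|N_c-n_1|$.

3) The two singlets have the masses $m_0/N_c$ and $m_0/\nd$.

\subsection{Special vacua, dual theory}

Here $n_1=N_c$, $n_2=\nd$, and $M_2\ll M_1$. We take the region where the quarks $q_2$ also decouple at weak coupling, which is region B in section 5.2 of \cite{chII}. All components of $M$ then have $Z_M\to Z$.\footnote{Between the two quark thresholds, \eqref{rg} holds with $N_F$ replaced by $\nd$, and $a_y/a_g$ decreases towards the IR. So $\int a_y\,dt$ over this interval is at most of order $t_1^{-c}\log t_1$, where $t_1=\log(\pole_{q,1}/\la)$. This tends to zero.}

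Since $\nu_1=0$ exactly, the term proportional to $M_1/M_2$ drops out of the singlet matrix in \eqref{Hbr}:
\be
\mph{\cal H}\to\kappa\begin{pmatrix}0&\sqrt{N_c\nd}\\ \sqrt{N_c\nd}&\nd\end{pmatrix}.
\ee
The massive mions are as follows.

1) The adjoint of $SU(N_c)$ has the mass $m_0/(N_F-2N_c)$.

2) The adjoint of $SU(\nd)$ is much heavier, with the mass $|M_1/M_2|\,m_0/(N_F-2N_c)$.

3) The two singlets have the masses $\bigl[\sqrt{1+4N_c/\nd}\pm1\bigr]\,m_0/(2N_c)$.

In \cite{chII} all $\nd^{\,2}$ mions $M^2_2$ are given the large mass of item 2. We see that only $\nd^{\,2}-1$ of them have it, and both singlets are light.

\section{br1 vacua, $\la\ll\mph\ll\la^2/m_Q$}

Here $1\leq n_1<N_c$, and
\be
M_1\sim m_Q\mph\,,\qquad
M_2\sim\la^2\Bigl(\frac{\la}{\mph}\Bigr)^{\frac{n_1}{N_c-n_1}}\Bigl(\frac{m_Q}{\la}\Bigr)^{\frac{n_2-N_c}{N_c-n_1}},\qquad
S\sim m_QM_2\,.
\label{cond}
\ee
We take $H=SU(n_2)$ and $\delta\to0$. From the Appendix, $h_{22}\sim m_Q/M_2$ and $h_{12}\sim\delta/(m_Q\mph)$. Insert these in \eqref{I} and use $n_2-\nd=N_c-n_1$. The dependence on $\mph$ cancels, leaving
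\be
I=N_c\,\ell+n_1\log(m_Q/\delta)+O(1)\,.
\label{Ibr}
\ee

\subsection{Direct theory}

The theory is weakly coupled and $n_1$ colors are higgsed. The quarks $Q^2,{\ov Q}_2$ with unbroken colors have masses $\sim m_Q$ and give $(N_c-n_1)\ell$. Those with broken colors are the Nambu--Goldstone multiplets. They have masses $\sim\delta$ and give $n_1\log(\la/\delta)$. The sum saturates \eqref{Ibr} to leading logarithmic accuracy.

\subsection{Dual theory}

In section 6.2 of \cite{chII} the dual quarks decouple at
\be
\pole_{q,1}\sim\la\,(m_Q\mph/\la^2)^{N_c/\nd}\,,\qquad \pole_{q,2}\sim m_Q\gg\lym\,.
\ee
At each threshold the Kahler factor of the corresponding mions freezes, with $z_M=1/z_q^2$. The mions are thus normalized as in section 3.2. The fields $M^1_1$, $M^1_2$, $M^2_1$ enter through $\delta M/M_1=\widehat M/F_1$, with $F_1\sim\pole_{q,1}$. The fields $M^2_2$ enter through $\delta M/M_2=\widehat M/F_2$, with $F_2\sim m_Q$. Beyond linear order, $M^2_2$ stands for the combination $M^2_2-M^2_1(M^1_1)^{-1}M^1_2$ to which the quarks $q_2$ couple.

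In these variables the superpotential \eqref{weff} consists of two kinds of terms. Those of the first kind are at most of size $S\ll F_2^3$. Those of the second kind are of size $m_QM_1\ll F_1^3$ and contain only $\widehat M/F_1$. Both inequalities hold by a power of $m_Q/\la$. So all mions are pointlike up to $\lym$.

Two multiplets are charged under $H$. The adjoint in $M^2_2$ has $T=n_2$, and the Nambu--Goldstone multiplets have $T=n_1$. Their masses are
\be
\pole(M^2_2)\sim\frac{h_{22}M_2^2}{F_2^2}\sim\frac{\lym^3}{m_Q^2}\,,\qquad
\pole(M^1_2)\sim\frac{h_{12}M_1^2}{F_1^2}\sim\delta\,\Bigl(\frac{m_Q\mph}{\la^2}\Bigr)^{\frac{N_F-3N_c}{\nd}}\lesssim\delta\,.
\ee
The first of these is the mass given in \cite{chII}.

Put $\lambda=\log(m_Q/\lym)$. The left side of \eqref{bound} is at least $2n_2\lambda+n_1\log(\lym/\delta)$, up to $O(1)$. On comparing with \eqref{Ibr}, $\delta$ cancels and we get
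\be
(2n_2-n_1)\,\lambda\leq N_c\,\ell+O(1)\,.
\label{brb}
\ee
On the other hand, \eqref{cond} gives
\be
3(N_c-n_1)\,\lambda=(N_F-3N_c+n_1)\,\ell+n_1\log(\mph/\la)+O(1)\,.
\ee
The term with $\log(\mph/\la)$ is positive. So \eqref{brb} fails in the whole region $\la\ll\mph\ll\la^2/m_Q$ whenever
\be
D(n_1)\equiv(2N_F-3n_1)(N_F-3N_c+n_1)-3N_c(N_c-n_1)>0\,.
\ee

For $N_F>3N_c$ we have $D>-3(n_1^2-3n_1N_c+N_c^2)$. Therefore {\bf at every $N_F>3N_c$ the spectrum of \cite{chII} violates unitarity in all br1 vacua with}
\be
\frac{3-\sqrt5}{2}\,N_c\leq n_1<N_c\,.
\ee
This range contains $n_1=N_c-1$ for every $N_c\geq2$. For example, at $N_c=2$, $N_F=7$, $n_1=1$, the left side of \eqref{brb} is at least $22\ell/3$, while the right side is $2\ell$.

Further, $D(n_1)$ is concave and $D(N_c)>0$. The condition $D(0)>0$ is just \eqref{thr}. So in the range \eqref{thr} the spectra are excluded in all br1 vacua.

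\section{S vacua at $N_c<N_F<3N_c/2$}

In this range the roles of the theories are exchanged. The direct theory is UV free and strongly coupled below $\la$. By \eqref{equal}, equations \eqref{I} and \eqref{bound} apply to it. In the S vacua $M\sim m_Q\mph$ and $h\simeq-1/\mph$. Let $m_Q\to0$ at fixed $\mph$, and put $u=\log(\la^2/m_Q\mph)$. Then $I=\nd u+O(1)$.

According to section 3.1 of \cite{chI}, the only particles below $\lym$ are $N_F^2$ ``third generation'' fions, with
\be
\log\frac{\lym}{\pole_3(\Phi)}=\frac{2(3N_c-2N_F)}{3\nd}\,u+O(1)\,.
\ee
Their vertices are of order $S/F^n$, with $F=z_\Phi^{1/2}m^{\rm tot}\sim m_Q^{\rm pole}\gg\lym$. So they are pointlike up to $\lym$. The bound requires $2N_F(3N_c-2N_F)\leq3\nd^{\,2}$, that is, $7x^2-12x+3\geq0$. Hence that spectrum violates unitarity at
\be
1<\frac{N_F}{N_c}<\frac{6+\sqrt{15}}{7}\approx1.41\,.
\ee

\section{Conclusions}

{\bf I)} The physical spectra obey the exact sum rule \eqref{sum}. Its right-hand side is given in all vacua by \eqref{fdual} and is common to the direct and dual theories. Together with positivity it yields the bound \eqref{bound} on masses at strong coupling.

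{\bf II)} The scenario of \cite{ch3}, with the anomalous dimensions \eqref{gam}, fails this test for every $N_c\geq2$ and $N_F>3N_c$. It also fails at $1<N_F/N_c<(6+\sqrt{15})/7$. Its description of the direct theory above $\la$ contradicts \eqref{klphi}. The differences between spectra found in \cite{chII} therefore do not show that the two theories are inequivalent. In the QCD and br1 vacua the weakly coupled direct spectrum saturates the sum rule of the dual theory, as Seiberg duality requires.

{\bf III)} In the L and Lt vacua, and in the weakly coupled region of the special vacua, the light masses are now known with exact leading coefficients. In the Lt vacua all their ratios are rational numbers.

{\bf IV)} We have not proved Seiberg duality, and one sum rule does not determine a spectrum. In the QCD vacua with $3<N_F/N_c\leq(3+\sqrt{13})/2$, and in br1 vacua with small $n_1$ at such $N_F$, our bounds need not exclude the individual spectra of \cite{chII}. At these $N_F$ the scenario is ruled out by the other br1 vacua of the same theory. We make no claim about the conformal window.

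\appendix
\section{Condensates and mass matrices}

In both theories the condensates are the stationary points of the superpotential (see the Appendix of \cite{chII})
\be
\W_{\rm eff}=\Tr m_QM-\frac{1}{2\mph}\Bigl[\Tr M^2-\frac{(\Tr M)^2}{N_c}\Bigr]-\nd S\,,\qquad
S=\Bigl(\frac{\det M}{\la^{3N_c-N_F}}\Bigr)^{1/\nd}.
\label{weff}
\ee
They satisfy
\be
\frac{S}{M_a}=m_{Q,a}-\frac1\mph\Bigl(M_a-\frac{\Tr M}{N_c}\Bigr).
\label{vac}
\ee
For unbroken flavor symmetry this equation has three terms. The QCD vacua balance $S/M$ against $m_Q$. The L vacua balance $S/M$ against the $1/\mph$ term. The S vacua balance the two terms on the right.

With $X=M^{-1}\delta M$, the second variation of \eqref{weff} is
\be
\W^{(2)}=\frac12\Bigl[S\,\Tr X^2-\frac{S}{\nd}(\Tr X)^2-\frac{\Tr\delta M^2}{\mph}+\frac{(\Tr\delta M)^2}{N_c\,\mph}\Bigr].
\label{second}
\ee
The non-singlet components of the block $(ab)$ have the eigenvalue $h_{ab}=S/(M_aM_b)-1/\mph$. The normalized singlets, $\delta M=\sigma_a/\sqrt{n_a}$ in the block $(aa)$, have the matrix
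\be
{\cal H}_{ab}=\delta_{ab}\,h_{aa}+\sqrt{n_an_b}\,\Bigl[\frac{1}{N_c\,\mph}-\frac{S}{\nd M_aM_b}\Bigr].
\label{sing}
\ee

For $M_1\neq M_2$, with $n_1\leq n_2$, the difference of the two equations \eqref{vac} gives $h_{12}=-\delta/(M_1-M_2)$. At $\delta=0$ we then have
\be
S=\frac{M_1M_2}{\mph}\,,\qquad \nu_1M_1-\nu_2M_2=N_c\,m_Q\mph\,,\qquad \nu_1=N_c-n_1\,,\quad\nu_2=n_2-N_c\,.
\label{br}
\ee
In the Lt vacua the two terms on the left of the second equation nearly cancel. In the br1 vacua the first term dominates, which together with $S^{\nd}\propto M_1^{n_1}M_2^{n_2}$ gives \eqref{cond}. The special vacua have $\nu_1=0$.

Finally, put $\rho=M_2/M_1$ and $\kappa=1/N_c-1/\nd$. Using $\nd-n_1=\nu_2$ and $\nd-n_2=-\nu_1$, we obtain
\be
\mph h_{11}=\rho-1,\quad \mph h_{22}=\frac1\rho-1,\quad
\mph{\cal H}=\begin{pmatrix}\dfrac{\rho\,\nu_2}{\nd}-\dfrac{\nu_1}{N_c}&\kappa\sqrt{n_1n_2}\\[3mm]
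\kappa\sqrt{n_1n_2}&\dfrac{\nu_2}{N_c}-\dfrac{\nu_1}{\rho\,\nd}\end{pmatrix}.
\label{Hbr}
\ee

\end{document}
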